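\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{C^{\infty}(M)}
\DeclareMathOperator{\dv}{div}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\blacklozenge$}

\begin{document}

\title{Poisson brackets with prescribed Casimirs:\\ a proof by two contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Damianou and Petalidou that describes the Poisson brackets with given Casimir functions. Their formula is obtained by contracting a volume form with two vectors, and their condition for the Jacobi identity by differentiating a product. Neither Lepage's decomposition nor the Schouten bracket is needed. The same computation yields the formula in odd dimension.
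\end{abstract}

\noindent {\bf Keywords:} Poisson bracket, Casimir function, volume form, almost symplectic structure.

\vspace{2mm}\noindent {\bf MSC (2020):} 53D17, 53D15.

\section{Introduction}
A \emph{Poisson bracket} on a smooth manifold $M$ is a Lie bracket on $\C$ of the form $\{h_1,h_2\}=\Lambda(dh_1,dh_2)$, where $\Lambda$ is a bivector field. It partitions $M$ into \emph{symplectic leaves}, whose dimension at each point is the rank of $\Lambda$ \cite{wei}. The functions that commute with all others are its \emph{Casimirs}.

When $m-2$ Casimirs are prescribed on an $m$-dimensional manifold with volume form $\Omega$, a Poisson bracket of rank at most $2$ is given by
\begin{equation*}
\{h_1,h_2\}\,\Omega=dh_1\wedge dh_2\wedge df_1\wedge\ldots\wedge df_{m-2}.
\end{equation*}
This formula is credited to H. Flaschka and T. Ratiu in \cite{dam} and is proved in \cite{gmp}. P.~A. Damianou and F. Petalidou \cite{dp} extended it to arbitrary rank $2k$. Their main theorem \cite[Theorem 3.3]{dp} expresses the brackets with Casimirs $f_1,\ldots,f_{2n-2k}$ on a $2n$-dimensional manifold as
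\begin{equation}\label{intro}
\{h_1,h_2\}\,\Omega=-\frac1f\,dh_1\wedge dh_2\wedge\Big(\sigma+\frac{g}{k-1}\,\omega_0\Big)\wedge\frac{\omega_0^{k-2}}{(k-2)!}\wedge df_1\wedge\ldots\wedge df_{2n-2k}.
\end{equation}
Here $\omega_0$ is an auxiliary almost symplectic form, $\sigma$ is a $2$-form subject to an algebraic and a differential condition, and $f$, $g$ are explicit functions. Their proof splits $\sigma$ by Lepage's decomposition theorem, applies the formulas for the symplectic adjoint of each piece, and recombines the pieces. The differential condition is taken from Koszul's formula for the Schouten bracket. We know of no other proof of the full statement: the sequel \cite{pet} quotes it, while \cite{gm} and \cite{fa} treat the bracket obtained by inverting the auxiliary $2$-form itself along the leaves.

Our aim is to prove the theorem without this machinery. The point is to set aside, at first, both the Jacobi identity and the rank of $\sigma$. What remains of (\ref{intro}) is a pointwise identity, \emph{linear} in $\sigma$. It can therefore be checked on $\sigma=\alpha\wedge\beta$, where it is the result of contracting
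\begin{equation}\label{intro-vol}
f\,\Omega=\frac{\omega_0^k}{k!}\wedge df_1\wedge\ldots\wedge df_{2n-2k}
\end{equation}
with two vectors. This one computation serves both directions of the theorem and both parities of the dimension. The only results we import are the normal form of a skew-symmetric bilinear form and, for the converse, the Frobenius theorem.

The ingredients are not new. Identity (\ref{intro-vol}) is found in J. Grabowski and G. Marmo \cite[Theorem 2]{gm}, and the converse part of the proof in \cite{dp} starts from it before returning to the Lepage computation. Contraction of its right-hand side with a vector tangent to the leaves is used for Dirac-type brackets in \cite[Theorem 3]{gm} and \cite[Section 4]{fa}. Lemma \ref{star} is classical \cite{lm}, and Lemma \ref{jacobi} goes back to \cite{kz,gmp} (see also \cite{dz}). We prove both directly.

Section 2 contains the notation and these two lemmas. The theorem is proved in subsection 3.1, and subsection 3.2 treats odd dimensions. Section 4 recovers the Dirac bracket and shows that two statements of \cite{dp} need care: the converse cannot be read globally, and a system of equations given there in odd dimension does not imply the Jacobi identity. All references to \cite{dp} are to its arXiv version.

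\section{Preliminaries}
Our sign conventions agree with those of \cite{dp}. Forms and multivectors are paired by $\langle\alpha_1\wedge\ldots\wedge\alpha_p,\,X_1\wedge\ldots\wedge X_p\rangle=\det(\alpha_i(X_j))$. For a $2$-form or a bivector $T$ we write $T^{[j]}=T^j/j!$, with $T^{[0]}=1$ and $T^{[-1]}=0$.

\subsection{Volume forms and the Jacobi identity}
A volume form $\Omega$ on an $m$-dimensional manifold gives an isomorphism $\Psi$ from $p$-vector fields to $(m-p)$-forms, defined by $\Psi(X_1\wedge\ldots\wedge X_p)=i_{X_p}\cdots i_{X_1}\Omega$. For a $p$-form $\zeta$ and a $p$-vector field $P$,
\begin{equation}\label{pair}
\zeta\wedge\Psi(P)=\langle\zeta,P\rangle\,\Omega,
\end{equation}
as is clear on the monomials in a pair of dual bases. We put $\dv=\Psi^{-1}\circ d\circ\Psi$.

Let $\Lambda$ be any bivector field, $\{\cdot,\cdot\}$ its bracket and $H_h=\{h,\cdot\}$. The cyclic sum $J(h_1,h_2,h_3)=\sum_{\rm cyc}\{h_1,\{h_2,h_3\}\}$ is alternating, and
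\begin{equation}\label{ham}
J(h_1,h_2,\cdot)=[H_{h_1},H_{h_2}]-H_{\{h_1,h_2\}}.
\end{equation}
So $J$ is a derivation in each argument, and the Jacobi identity $J=0$ may be tested on coordinates.

\begin{lemma}\label{jacobi}
$\Lambda$ is Poisson if and only if $\dv(\Lambda\wedge\Lambda)=2\Lambda\wedge\dv\Lambda$.
\end{lemma}
\begin{proof}
Take local coordinates with $\Omega=dx_1\wedge\ldots\wedge dx_m$; in any chart, it suffices to replace $x_1$ by an $x_1$-primitive of the density of $\Omega$. Then $\Psi$ has constant coefficients, so $d\Psi(P)=\sum_l dx_l\wedge\Psi(\partial_lP)$. Multiplying on the left by $dx_{a_1}\wedge\ldots\wedge dx_{a_{p-1}}$ and using (\ref{pair}), we get
\begin{equation*}
(\dv P)^{a_1\ldots a_{p-1}}=\sum_l\partial_lP^{a_1\ldots a_{p-1}l}.
\end{equation*}
Now $(\Lambda\wedge\Lambda)^{abcl}=2\sum_{\rm cyc}\Lambda^{ab}\Lambda^{cl}$, the sum being cyclic in $a,b,c$. By the product rule,
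\begin{equation*}
\tfrac12\big(\dv(\Lambda\wedge\Lambda)\big)^{abc}
=\sum_{\rm cyc}\sum_l\big(\Lambda^{ab}\partial_l\Lambda^{cl}+\Lambda^{cl}\partial_l\Lambda^{ab}\big)
=(\Lambda\wedge\dv\Lambda)^{abc}+J(x_a,x_b,x_c),
\end{equation*}
which proves the lemma.
\end{proof}

\subsection{Almost symplectic manifolds}
Let $\omega_0$ be a nondegenerate $2$-form on a $2n$-dimensional manifold and $\Omega=\omega_0^{[n]}$. For a $1$-form $\alpha$, define $\alpha^\#$ by $i_{\alpha^\#}\omega_0=-\alpha$, and extend $\#$ to an isomorphism of exterior algebras. Set
\begin{equation*}
\Lambda_0=\omega_0^\#,\qquad \ast\varphi=\Psi(\varphi^\#),\qquad \delta=\ast\,d\,\ast.
\end{equation*}
At any point there is a basis of covectors $\xi_1,\eta_1,\ldots,\xi_n,\eta_n$ such that $\omega_0=\sum w_j$, where $w_j=\xi_j\wedge\eta_j$. If $e_1,e_1',\ldots,e_n,e_n'$ is the dual basis, then $\xi_j^\#=e_j'$, $\eta_j^\#=-e_j$ and $w_j^\#=e_j\wedge e_j'$. In particular $\beta(\alpha^\#)=\Lambda_0(\alpha,\beta)$, so $\#$ is the map denoted $\Lambda_0^\#$ in \cite{dp}.

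\begin{lemma}\label{star}
We have $\ast\ast=\mathrm{Id}$, and $\Psi(\Lambda_0^{[n-k]})=\omega_0^{[k]}$ for $0\le k\le n$.
\end{lemma}
\begin{proof}
For $A\subset\{1,\ldots,n\}$ let $w_A=\bigwedge_{j\in A}w_j$. Up to sign, every monomial is $w_A\wedge\gamma_1\wedge\ldots\wedge\gamma_r$, where $\gamma_s\in\{\xi_{c_s},\eta_{c_s}\}$ and $c_1,\ldots,c_r$ are distinct indices outside $A$. Let $B$ be the set of remaining indices, so that $\Omega=w_A\wedge w_{c_1}\wedge\ldots\wedge w_{c_r}\wedge w_B$. Inserting $w_A^\#$ in $\Omega$ deletes $w_A$. Then each $i_{\gamma_s^\#}$, in turn, moves past $s-1$ covectors and changes $w_{c_s}$ into $-\gamma_s$. Hence
\begin{equation*}
\ast(w_A\wedge\gamma_1\wedge\ldots\wedge\gamma_r)=(-1)^{1+\cdots+r}\,w_B\wedge\gamma_1\wedge\ldots\wedge\gamma_r.
\end{equation*}
Applying this twice gives the first claim. Taking $r=0$ and summing over all $A$ with $n-k$ elements gives the second.
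\end{proof}

\vspace{2mm}
Since $\Psi((\delta\varphi)^\#)=\ast\ast d\ast\varphi=d\Psi(\varphi^\#)$, we have $(\delta\varphi)^\#=\dv(\varphi^\#)$. For a $2$-form $\sigma$, Lemma \ref{jacobi} therefore says that \emph{$\sigma^\#$ is Poisson if and only if}
\begin{equation}\label{cond}
2\sigma\wedge\delta(\sigma)=\delta(\sigma\wedge\sigma).
\end{equation}

\section{Poisson structures with given Casimir functions}
Let $\dim M=m$ and $2\le 2k\le m$. To functions $f_1,\ldots,f_{m-2k}$ we attach
\begin{equation*}
F=df_1\wedge\ldots\wedge df_{m-2k}\qquad\text{and}\qquad K=\bigcap_i\ker df_i.
\end{equation*}
We have $i_XF=0$ for $X\in K$, and $\dim K=2k$ wherever $F\neq0$. A bivector $\Lambda$ satisfies $\Lambda(df_i,\cdot)=0$ for all $i$ exactly when it lies in $\bigwedge^2K$.

\subsection{The even-dimensional case}
Let $m=2n$ and let $\omega_0$ be almost symplectic. Denote by $D$ the span of the vector fields $X_{f_i}=(df_i)^\#$ and by $D^\circ$ its annihilator. As $\alpha(X_{f_i})=-df_i(\alpha^\#)$, we have
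\begin{equation}\label{DK}
(D^\circ)^\#=K.
\end{equation}
For a $2$-form $\sigma$, put $f=\langle F,\Lambda_0^{[n-k]}\rangle$, $g=-\langle\sigma,\Lambda_0\rangle$ (written $i_{\Lambda_0}\sigma$ in \cite{dp}) and, where $f\ne0$,
\begin{equation}\label{Phi}
\Phi=-\frac1f\,\big(\sigma\wedge\omega_0^{[k-2]}+g\,\omega_0^{[k-1]}\big)\wedge F.
\end{equation}
For $k\ge2$ the right-hand side of (\ref{intro}) is $dh_1\wedge dh_2\wedge\Phi$. Expression (\ref{Phi}) also covers $k=1$.

\begin{proposition}\label{key}
At every point where $f\neq0$ and $\sigma\in\bigwedge^2D^\circ$, we have $\Psi(\sigma^\#)=\Phi$.
\end{proposition}
\begin{proof}
Both sides are linear in $\sigma$, so we may take $\sigma=\alpha\wedge\beta$ with $\alpha,\beta\in D^\circ$. The vectors $X=\alpha^\#$ and $Y=\beta^\#$ satisfy
\begin{equation}\label{data}
i_XF=i_YF=0,\qquad i_X\omega_0=-\alpha,\qquad i_Y\omega_0=-\beta,\qquad \alpha(Y)=g.
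\end{equation}
By (\ref{pair}) and Lemma \ref{star}, $f\,\Omega=\omega_0^{[k]}\wedge F$. Contract with $X$, and then with $Y$:
\begin{align*}
f\,i_X\Omega&=-\alpha\wedge\omega_0^{[k-1]}\wedge F,\\
f\,i_Yi_X\Omega&=-\big(g\,\omega_0^{[k-1]}+\alpha\wedge\beta\wedge\omega_0^{[k-2]}\big)\wedge F.
\end{align*}
The last line is $f\,\Psi(\sigma^\#)=f\,\Phi$.
\end{proof}

\begin{theorem}[Damianou--Petalidou]\label{main}
Let $f_1,\ldots,f_{2n-2k}$ be smooth functions and $\omega_0$ an almost symplectic form on a $2n$-dimensional manifold $M$, with $f\neq0$ on an open dense set $\mathcal U$. Let $\sigma$ be a $2$-form on $M$ that satisfies (\ref{cond}) and is a section of $\bigwedge^2D^\circ$ over $\mathcal U$. Then $\Phi$ extends smoothly to $M$, and $\Lambda=\Psi^{-1}(\Phi)$ equals $\sigma^\#$. It is a Poisson tensor, its leaves have dimension at most $2k$, the $f_i$ are Casimirs, and
\begin{equation}\label{bracket}
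\{h_1,h_2\}\,\Omega=dh_1\wedge dh_2\wedge\Phi.
\end{equation}
The rank of $\Lambda$ is $2k$ exactly where $\sigma$ has the maximal rank $2k$.

Conversely, let $\Lambda$ be a Poisson tensor on $M$, of rank $2k$ on an open dense set $\mathcal U$. Every point of $\mathcal U$ lies in an open set $\mathcal W\subset\mathcal U$, which can be chosen dense in $M$, that carries independent Casimirs $f_1,\ldots,f_{2n-2k}$ and an almost symplectic form $\omega_0$ with $f$ nowhere zero. For any such data on any open set $\mathcal W\subset\mathcal U$, we have $\Lambda=\sigma^\#$ for a section $\sigma$ of $\bigwedge^2D^\circ$ of rank $2k$ satisfying (\ref{cond}), and both $\Psi(\Lambda)=\Phi$ and (\ref{bracket}) hold on $\mathcal W$.
\end{theorem}
\begin{proof}
Put $\Lambda=\sigma^\#$. It is Poisson by (\ref{cond}) and has the same rank as $\sigma$. By (\ref{DK}) it is a section of $\bigwedge^2K$ over $\mathcal U$. Hence $\Lambda(df_i,\cdot)=0$ and $\Lambda^{k+1}=0$ on $\mathcal U$, and on $M$ by continuity. So the $f_i$ are Casimirs and the rank is at most $2k$. By Proposition \ref{key} the smooth form $\Psi(\Lambda)$ extends $\Phi$, and (\ref{bracket}) is then (\ref{pair}) with $\zeta=dh_1\wedge dh_2$.

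For the converse, the fields $H_h$ span a distribution of rank $2k$ on $\mathcal U$, which is involutive by (\ref{ham}). The Frobenius theorem gives, around each point, a chart $(z_1,\ldots,z_{2k},f_1,\ldots,f_{2n-2k})$ in which the $f_i$ are Casimirs. On this chart the form
\begin{equation*}
\omega_0=\sum_{j=1}^{k}dz_{2j-1}\wedge dz_{2j}+\sum_{i=1}^{n-k}df_{2i-1}\wedge df_{2i}
\end{equation*}
has $f=1$. To get a dense $\mathcal W$, take the union of a maximal family of pairwise disjoint such charts containing the given one. Finally, given any data as in the statement, define $\sigma$ by $\sigma^\#=\Lambda$. It has rank $2k$, lies in $\bigwedge^2D^\circ$ by (\ref{DK}), and satisfies (\ref{cond}) because $\Lambda$ is Poisson. The first part now applies on $\mathcal W$.
\end{proof}

\begin{remark}
{\rm The converse is worded in \cite{dp} with functions on $\mathcal U$, but is proved there near a regular point. Theorem \ref{main} contains that result, and allows $\mathcal W=\mathcal U$ whenever the $f_i$ and $\omega_0$ exist on $\mathcal U$. In general they do not; see subsection \ref{torus}.}
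\end{remark}

\begin{remark}
{\rm Proposition \ref{key} is pointwise, so it holds with arbitrary $1$-forms in place of the $df_i$. This gives the formula of \cite{dp} for almost Poisson structures with prescribed kernel.}
\end{remark}

\subsection{The odd-dimensional case}
Let $m=2n+1$, and let $(\vartheta_0,\Theta_0)$ be an \emph{almost cosymplectic} structure, that is, a $1$-form and a $2$-form for which $\Omega=\vartheta_0\wedge\Theta_0^{[n]}$ is a volume form. Define $E_0$ by $\vartheta_0(E_0)=1$ and $i_{E_0}\Theta_0=0$, and call a form \emph{semi-basic} if $i_{E_0}$ kills it. The form $\Theta_0$ is nondegenerate on $\ker\vartheta_0$. Restricting forms to this subbundle, we define $\#$, $\Lambda_0$ and $X_{f_i}$ as before. Every bivector field is uniquely
\begin{equation*}
\Lambda=\sigma^\#+\tau^\#\wedge E_0,
\end{equation*}
with a semi-basic $2$-form $\sigma$ and a semi-basic $1$-form $\tau$. Since
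$\Lambda(df_i,\cdot)=-(i_{X_{f_i}}\sigma+E_0(f_i)\tau)^\#-\tau(X_{f_i})E_0$,
it lies in $\bigwedge^2K$ if and only if
\begin{equation}\label{odd-cas}
\tau(X_{f_i})=0\quad\text{and}\quad i_{X_{f_i}}\sigma+E_0(f_i)\,\tau=0\qquad\text{for all }i.
\end{equation}
Following \cite{dp}, we give $M\times\R$ the almost symplectic form $\Theta_0+ds\wedge\vartheta_0$, with codifferential $\delta'$. Its map $\#$ is unchanged on semi-basic forms and sends $ds$ to $E_0$, so it sends $\sigma'=\sigma+\tau\wedge ds$ to $\Lambda$. By (\ref{cond}), $\Lambda$ is Poisson if and only if
\begin{equation}\label{odd-cond}
2\sigma'\wedge\delta'(\sigma')=\delta'(\sigma'\wedge\sigma').
\end{equation}

\begin{theorem}\label{odd}
Suppose that $f=\langle F,E_0\wedge\Lambda_0^{[n-k]}\rangle$ is nonzero on an open dense set. The Poisson tensors with Casimirs $f_1,\ldots,f_{2n+1-2k}$ are exactly the fields $\sigma^\#+\tau^\#\wedge E_0$ for which (\ref{odd-cas}) and (\ref{odd-cond}) hold. They have rank at most $2k$, and their brackets are given by (\ref{Phi}) and (\ref{bracket}) with $\Theta_0$ in place of $\omega_0$.
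\end{theorem}
\begin{proof}
The first assertion has just been shown, and the rank is bounded as in Theorem \ref{main}. Since $i_{E_0}\Omega=\Theta_0^{[n]}$, Lemma \ref{star} on $\ker\vartheta_0$ gives $\Psi(E_0\wedge\Lambda_0^{[n-k]})=\Theta_0^{[k]}$, so that $f\,\Omega=\Theta_0^{[k]}\wedge F$. To prove $\Psi(\Lambda)=\Phi$ at a point we may, by linearity, take $\Lambda=X\wedge Y$ with $X,Y\in K$. Write $X=\alpha^\#+aE_0$ and $Y=\beta^\#+bE_0$ with $\alpha,\beta$ semi-basic. Then $\sigma=\alpha\wedge\beta$, and (\ref{data}) holds with $\Theta_0$ in place of $\omega_0$. The two contractions of Proposition \ref{key} finish the proof.
\end{proof}

\vspace{2mm}
Every Poisson tensor of constant rank $2k$ is locally of this form. Indeed, in a Frobenius chart take $\vartheta_0=df_1$ and pair off the other coordinates, in order, to form $\Theta_0$. Then $f=1$.

\section{Examples}
\subsection{The Dirac bracket}
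Let $\omega_0$ be symplectic and work where $f\ne0$. By (\ref{intro-vol}), $\omega_0$ is nondegenerate on $K$, whose $\omega_0$-orthogonal is $D$. Let $\sigma$ be the $2$-form with kernel $D$ that agrees with $\omega_0$ on $K$. On each level set of the $f_i$, the field $\sigma^\#$ is the Poisson tensor of the induced symplectic form, so it defines the Dirac bracket. Here $\sigma\wedge F=\omega_0\wedge F$ and $g=-k$, and (\ref{bracket}) becomes
\begin{equation*}
\{h_1,h_2\}\,\Omega=\frac1f\,dh_1\wedge dh_2\wedge\omega_0^{[k-1]}\wedge F,
\end{equation*}
as in \cite{gm,dp}.

\subsection{A regular structure with too few global Casimirs}\label{torus}
On the torus $\R^4/\mathbb Z^4$, the constant Poisson tensor $\partial_1\wedge(\partial_2+\sqrt2\,\partial_3)$ has rank $2$ everywhere. Each leaf is dense in a torus $x_4=\mathrm{const}$, so every global Casimir is a function of $x_4$. There are no two independent ones, and the converse in Theorem \ref{main} cannot hold with $\mathcal W=\mathcal U=M$.

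\subsection{The Jacobi condition in odd dimension}
In \cite[Proposition 3.5 and Theorem 3.6]{dp}, condition (\ref{odd-cond}) is replaced by a system of two equations on $M$, whose derivation is omitted. Every term of that system contains either $d\vartheta_0$ or the semi-basic part of the differential of a form built algebraically from $\sigma$, $\tau$ and $\Theta_0$. We have kept (\ref{odd-cond}) because the system is not equivalent to it.

On $\R^5$, with $n=k=2$, take
\begin{gather*}
\vartheta_0=dz,\qquad \Theta_0=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad f_1=z-x_1,\\
\sigma=dx_1\wedge dy_1+e^z\,dx_2\wedge dy_2,\qquad \tau=-dx_1.
\end{gather*}
Then $f=1$, $X_{f_1}=-\partial_{y_1}$, the form $\sigma$ has rank $4$, and (\ref{odd-cas}) holds. All coefficients depend on $z$ alone and $d\vartheta_0=0$, so every term of the system vanishes. However,
\begin{equation*}
\Lambda=(\partial_{x_1}+\partial_z)\wedge\partial_{y_1}+e^z\,\partial_{x_2}\wedge\partial_{y_2}
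\end{equation*}
has $J(y_1,x_2,y_2)=\{y_1,e^z\}=-e^z\neq0$. The system misses the derivatives along $E_0$. This affects neither the even-dimensional theorem nor the bracket formula in odd dimension.

\end{document}
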